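\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{problem}{Problem}
\newenvironment{proof}{{\noindent\em Proof}:}{\hspace*{\fill}$\Box$\vspace{3mm}}

\newcommand{\ideal}[1]{\langle #1\rangle}
\newcommand{\IM}{\mathcal{I}(M)}
\newcommand{\era}[2]{#1{\setminus}#2}

\title{From words back to monomials:\\ a short proof of a finiteness criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Spell each monomial of a commutative ideal as a word, with the
  letters in increasing order.  Fernandes, Green and Mandel
  determined when the ideal these words generate in the free monoid
  is finitely generated.  We prove their theorem, including its
  explicit generating set, in a few lines, by comparing two divisors
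  of one monomial.  We also shorten their proof that the existence of
  a suitable ordering of the letters is NP-complete.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A monomial can lose any of its letters and leave a divisor, while a
word can be cut down to a factor only at its two ends.  This is why
finite generation may be lost in passing from monomials to words.  It
also means that, to understand the loss, one only has to watch the
ends.

Let \(X\) be a finite set of \emph{letters}, \([X]\) the free
commutative monoid of \emph{monomials} on \(X\), and \(X^*\) the free
monoid of \emph{words}.  A word \(t\) is a \emph{factor} of the words
in \(X^*tX^*\).  In either monoid, \(\ideal{A}\) stands for the ideal
generated by a set \(A\).  Once \(X\) is totally ordered, each
monomial \(u\) has a unique spelling \(\sigma(u)\) as a word whose
letters never decrease.  To a set \(M\) of monomials we then attach
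the ideal
\[
  \IM=\bigl\langle\,\sigma(u) : u\in\ideal{M}\,\bigr\rangle
\]
of \(X^*\).  Nothing is lost by taking \(M\) to be an
\emph{antichain}, that is, a set in which no member divides another.
Such a set is finite, by Dickson's Lemma.  The next two questions come
from Fernandes, Green and Mandel \cite{FGM}, whose notation we keep.

\begin{problem}\label{given}
  For a fixed ordering of the letters, which antichains \(M\) make
  \(\IM\) finitely generated?
\end{problem}

\begin{problem}\label{some}
  Given \(M\), can the letters be ordered so as to make \(\IM\)
  finitely generated?
\end{problem}

Their main theorem settles Problem~\ref{given}.  The least and the
greatest letters occurring in a monomial \(w\) are its
\emph{extremal} letters.  The letters of \(X\) strictly between those
two, whether or not they occur in \(w\), are \emph{internal} to it.
The monomial \(1\) has letters of neither kind.  Deleting all
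occurrences of \(x\) from \(w\) leaves a monomial written
\(\era{w}{x}\).

\begin{teo}[Fernandes, Green and Mandel]\label{main}
  For an antichain \(M\), the ideal \(\IM\) is finitely generated
  exactly when the following holds: if a letter \(x\) is internal to
  \(w\in M\), then \(x\) is extremal in some \(s\in M\) for which
  \(\era{s}{x}\) divides \(w\).
\end{teo}

The word ``internal'' is missing from the announcement in
\cite[Theorem~1]{FGM}.  It is needed, as \(X=\{a,b\}\), \(M=\{a\}\)
shows, and it is present in \cite[Theorem~9]{FGM}, the statement
proved there.  That statement also exhibits a finite generating set.

Section~\ref{sec:proof} proves the full statement from the
definitions.  Before that, Section~\ref{sec:earlier} recalls where
the problems come from and compares the proof with earlier work.
Problem~\ref{some} was shown in \cite{FGM} to be NP-complete, already
for quadratic monomials.  Section~\ref{sec:hard} gives a shorter
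reduction for this, checked with a table of three rows.

\section{Gr\"obner bases and earlier proofs}
\label{sec:earlier}

Nothing in this section is used in the proofs.

Let \(I\) be an ideal of the polynomial ring \(K[X]\) over a field,
and let \(J\) be its pre-image in the free algebra
\(K\langle X\rangle\).  Fix a term order on monomials, extend it to
words by breaking ties lexicographically, and let \(M\) minimally
generate the initial ideal of \(I\).  Eisenbud, Peeva and Sturmfels
\cite{EPS} showed how to lift a Gr\"obner basis of \(I\) to one of
\(J\).  The lift need not be finite: \(J\) has a finite Gr\"obner
basis for this order precisely when \(\IM\) is finitely generated
\cite[Section~2]{FGM}.  The minimal generators of \(\IM\) are
described in \cite[Theorem~2.1]{EPS}, which is restated for monoids as
\cite[Theorem~4]{FGM}.

The only earlier proof of Theorem~\ref{main} known to us is the one in
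\cite{FGM}, and it does not use that description.  For sufficiency,
it starts from the proposed generating set and shows that multiplying
a member by a letter and sorting yields a word with a factor in the
set.  The factor is constructed in a case analysis.  Two lemmas and a
corollary, with an induction on the degree, then turn this closure
property into generation.

We go in the opposite direction, and start from a minimal generator.
All members of \(M\) that divide the corresponding monomial have the
same extremal letters.  The monomials \(w\) and \(s\) of
Theorem~\ref{main} have different extremal letters, so they cannot
both divide it, and this is already the required bound on the degree
of \(x\).  The closure property and everything supporting it can be
dropped.

The tight monomials below are the minimal generators of \cite{EPS},
and Lemma~\ref{ends} is implicit in their description.  What is new is
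the use of the lemma on two divisors at once.  For necessity we keep
the idea of \cite{FGM}, which is to pump an internal letter, and only
shorten the argument.

\section{Why \(\IM\) is finitely generated}
\label{sec:proof}

In this section the ordering and the antichain \(M\) are fixed.  Write
\(\partial_xw\) for the exponent of \(x\) in \(w\), \(\iota(w)\) for
the set of letters internal to \(w\), and \([\iota(w)]\) for the set
of monomials in those letters.  Let \(r_x(M)\) be the largest
\(\partial_xs\) among the \(s\in M\) in which \(x\) is extremal, or
\(0\) if there are none.

Call \(u\in\ideal{M}\) \emph{tight} if \(u/y\notin\ideal{M}\) for each
letter \(y\) extremal in \(u\).  Dividing \(u\) by an extremal letter
removes the first or the last letter of \(\sigma(u)\).  Doing so for
as long as the monomial stays in \(\ideal{M}\), we see that
\begin{equation}\label{trim}
  \text{if } v\in\ideal{M}, \text{ then } \sigma(v)
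  \text{ has a factor } \sigma(u) \text{ with } u \text{ tight.}
\end{equation}

\begin{lem}\label{ends}
  If \(u\) is tight and \(s\in M\) divides \(u\), then \(s\) and \(u\)
  have the same extremal letters, and \(u\in s[\iota(s)]\).
\end{lem}
\begin{proof}
  An extremal letter \(y\) of \(u\) cannot occur in \(u/s\), for then
  \(s\) would divide \(u/y\).  So it occurs in \(s\).  Hence \(s\) has
  the same least and greatest letters as \(u\), and all letters of
  \(u/s\) lie strictly between them.
\end{proof}

Here is Theorem~\ref{main} in its full form, \cite[Theorem~9]{FGM}.

\begin{teo}\label{full}
  For an antichain \(M\subseteq[X]\), these conditions are equivalent:
  \begin{itemize}
  \item[i)] \(\IM\) has a finite generating set.
  \item[ii)] Whenever \(w\in M\) and \(x\in\iota(w)\), the letter
    \(x\) is extremal in some \(s\in M\) for which \(\era{s}{x}\)
    divides \(w\).
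  \item[iii)] \(\sigma(U)\) generates \(\IM\), where
    \[
      U=\bigcup_{w\in M}\{u\in w[\iota(w)] :
        \partial_xu<r_x(M)\text{ for all }x\in\iota(w)\}.
    \]
  \end{itemize}
\end{teo}
\begin{proof}
  (\textit{i}) implies (\textit{ii}): Suppose \(\IM\) is generated by
  words of length at most \(n\), and let \(w\in M\), \(x\in\iota(w)\).
  One of these generators is a factor of \(\sigma(wx^n)\), and it has
  in turn a factor \(\sigma(u)\) with \(u\) divisible by some
  \(s\in M\).  Then \(s\) divides \(wx^n\), so \(\era{s}{x}\) divides
  \(w\).  The factor \(\sigma(u)\) is too short to reach both sides of
  the run of \(x\)'s in \(\sigma(wx^n)\), so \(x\) is internal neither
  to \(u\) nor to its divisor \(s\).  In particular \(s\neq w\).  As
  \(M\) is an antichain, \(s\) does not divide \(w\), whence
  \(s\neq\era{s}{x}\).  Thus \(x\) occurs in \(s\) without being
  internal: it is extremal.

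  (\textit{ii}) implies (\textit{iii}): Since
  \(U\subseteq\ideal{M}\), it suffices by (\ref{trim}) to show that
  every tight \(u\) is in \(U\).  Take \(w\in M\) dividing \(u\); by
  Lemma~\ref{ends}, \(u\in w[\iota(w)]\).  Given \(x\in\iota(w)\),
  take \(s\) as in (\textit{ii}).  The letter \(x\) is extremal in
  \(s\) and not in \(w\), so, by the same lemma, \(s\) does not divide
  \(u\).  But \(\era{s}{x}\) divides \(w\), and hence \(u\).
  Therefore \(\partial_xu<\partial_xs\leq r_x(M)\).

  (\textit{iii}) implies (\textit{i}): The set \(U\) is finite,
  because \(M\) is.
\end{proof}

That completes the proof of Theorem~\ref{main}.  The same argument
gives a little more.  By (\ref{trim}), the words \(\sigma(u)\) with
\(u\) tight generate \(\IM\).  None of them is a proper factor of
another, since a proper factor of \(\sigma(u)\) spells a divisor of
\(u/y\) for some extremal \(y\).  So they are the minimal generators
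of \(\IM\), and we can say exactly which exponents their internal
letters take.  For \(w\in M\) and \(x\in\iota(w)\), put
\[
  \rho(w,x)=\min\{\partial_xs : s\in M,\ x\text{ is extremal in }s,\
  \era{s}{x}\text{ divides }w\},
\]
with \(\min\emptyset=\infty\).

\begin{pro}\label{exact}
  Let \(x\in X\) and let \(k\geq 0\) be an integer.  There is a tight
  \(u\) with \(x\in\iota(u)\) and \(\partial_xu=k\) if and only if
  \(\partial_xw\leq k<\rho(w,x)\) for some \(w\in M\) with
  \(x\in\iota(w)\).
\end{pro}
\begin{proof}
  Given \(u\), take \(w\in M\) dividing it.  Then
  \(\partial_xw\leq k\), and \(x\in\iota(w)\) by Lemma~\ref{ends}.
  As in the preceding proof, \(k<\partial_xs\) for each \(s\) in the
  definition of \(\rho(w,x)\).

  Given \(w\), apply (\ref{trim}) to its multiple
  \(v=(\era{w}{x})x^k\), and let \(s\in M\) divide the resulting tight
  \(u\).  Since \(\era{s}{x}\) divides \(w\) and
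  \(\partial_xs\leq k<\rho(w,x)\), the letter \(x\) is not extremal in
  \(s\).  If it occurs in \(s\), it is internal to \(s\).  If it does
  not, then \(s\) divides \(w\), so \(s=w\), and again \(x\) is
  internal to \(s\).  Hence \(x\in\iota(u)\), and the factor
  \(\sigma(u)\) contains the whole run \(x^k\) of \(\sigma(v)\).
\end{proof}

\noindent\textsc{Example:} Let \(M=\{ad,ab^2,b^5,c^3\}\), with
\(a,b,c,d\) in alphabetical order.  Only \(ad\) has internal letters,
and \(\rho(ad,b)=2\), \(\rho(ad,c)=3\).  The tight monomials are
\(ab^2\), \(b^5\), \(c^3\) and the six \(ab^ic^jd\) with \(i<2\),
\(j<3\).  The set \(U\) is larger, as \(r_b(M)=5\).  If \(c^3\) is
removed from \(M\), then \(\rho(ad,c)=\infty\) and every \(ac^jd\) is
tight.

\section{Why cool orders are hard to find}
\label{sec:hard}

Following \cite{FGM}, call an ordering \emph{cool} for \(M\) if it
satisfies Theorem~\ref{full}~(\textit{ii}).  That condition can be
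tested in polynomial time, so Problem~\ref{some} is in NP.

Suppose that all members of \(M\) have degree \(2\); such a set is an
antichain.  Coolness now means that if \(y\) lies strictly between
\(x\) and \(x'\), and \(xx'\in M\), then \(M\) contains \(y^2\),
\(xy\) or \(x'y\).  With \(N(y)=\{x\neq y : xy\notin M\}\), this
reads:
\begin{itemize}
\item[(\(*\))] \emph{If \(y^2\notin M\), then any two letters of
    \(N(y)\) whose product is in \(M\) lie on the same side of \(y\).}
\end{itemize}

The reduction in \cite{FGM} starts from \textsc{not-all-equal-3sat}.
It glues three copies of a graph, the ``top hat'', into a gadget with
fifteen vertices for each clause, links the gadgets through further
vertices, and studies the acyclic orientations of the result.  If one
starts from an ordering problem, one hat for each constraint is
enough, and the cool ordering can simply be written down.  The gadget
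below is their top hat, with one base vertex doubled and the two ends
of the brim identified.

\begin{teo}[Fernandes, Green and Mandel]\label{npc}
  It is NP-complete to decide whether a set of quadratic monomials has
  a cool ordering.
\end{teo}
\begin{proof}
  An instance of \textsc{betweenness} is a finite set \(V\) with a
  list of triples \((a,b,c)\) of distinct elements.  It asks for a
  total ordering of \(V\) that puts \(b\) between \(a\) and \(c\) in
  every triple.  This problem is NP-complete \cite{Op},
  \cite[problem MS1]{GJ}.  So is its well-known variant
  \textsc{non-betweenness}, where \(b\) must \emph{not} lie between
  \(a\) and \(c\): one of three elements is in the middle exactly when
  the other two are not.  We reduce from the variant.

  The letters are the elements of \(V\), one new letter \(z\), and
  three new letters \(p,q,r\) for each triple \((a,b,c)\).  Let \(M\)
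  consist of all quadratic monomials, except for the products of two
  distinct elements of \(V\) and, for each triple, the squares
  \(p^2,q^2,r^2\) and the products
  \[
    pq,\ qr,\ pr,\qquad pz,\ rz,\qquad pb,\ qb,\qquad
    qa,\ qc,\ ra,\ rc.
  \]
  This set is built in polynomial time.  Condition (\(*\)) concerns
  only the letters \(p,q,r\) of each triple, for which we have:
  \[
    \begin{array}{c|l|l}
      y & N(y) & \text{pairs in \(N(y)\) with product in \(M\)}\\
      \hline
      p & q,\ z,\ b,\ r     & qz,\ zb,\ br\\
      r & q,\ z,\ a,\ c,\ p & qz,\ za,\ ap,\ zc,\ cp\\
      q & a,\ p,\ c,\ b,\ r & ap,\ pc,\ br
    \end{array}
  \]

  Take a cool ordering.  By the first row, \(q\) and \(r\) are on the
  same side of \(p\).  By the second, \(q\) and \(p\) are on the same
  side of \(r\).  So \(q\) is between \(p\) and \(r\).  The third row
  puts \(a\) and \(c\) on the side of \(q\) that contains \(p\), and
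  \(b\) on the side that contains \(r\).  Thus \(b\) is not between
  \(a\) and \(c\), and the ordering induced on \(V\) is a solution.

  Conversely, take an ordering of \(V\) that is a solution.  In each
  triple, \(a\) and \(c\) are on the same side of \(b\).  Insert \(q\)
  between \(b\) and the next element of \(V\) on that side, so that
  \(q\) separates \(b\) from \(a\) and \(c\).  Insert \(z\) anywhere,
  and call the sequence so far the \emph{core}.  For each triple, put
  \(p\) and \(r\) on opposite sides of the core, with \(p\) on the
  same side of \(q\) as \(a\) and \(c\).  Letters sent to the same
  place are ordered arbitrarily.  Now \(N(p)\) consists of \(r\) and
  letters of the core, so it lies entirely on one side of \(p\).
  Likewise, \(N(r)\) lies on one side of \(r\).  Finally, \(a,p,c\)
  are on one side of \(q\), and \(b,r\) are on the other.  So (\(*\))
  holds.
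\end{proof}

In \cite{FGM} this result is reached through graphs, and that form
follows too.  Join distinct letters \(x,y\) when \(xy\notin M\), and
direct each edge towards its larger end.  Then (\(*\)) says that
\(x\to y\to x'\) forces \(x\to x'\) whenever \(y^2\notin M\).  Every
acyclic orientation arises from an ordering in this way.  Hence it is
NP-complete to decide whether a graph has an acyclic orientation that
is transitive at each vertex of a prescribed set.

\end{document}
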